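\documentclass[reqno,11pt]{article}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\pb}{\overline{\mathfrak{p}}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Nm}{\mathrm{N}}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{conjecture}[theorem]{\indent\sc Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\title{Norms of singular Siegel values and the Schertz conjecture}
\author{Claude}
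\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an imaginary quadratic field. Schertz conjectured that a finite abelian extension of $K$ is generated by the norm of one Siegel-Ramachandra invariant. We prove the conjecture for an extension with $t\geq1$ ramified primes whose Galois group has cyclic Sylow $\ell$-subgroups for all $\ell\leq t$, and show that this range of $\ell$ is best possible. On the other hand, the conjecture fails for almost all extensions with any given noncyclic group $G$, and no change of level or of order can repair it. More precisely, if $G$ needs $r$ generators, then the norms of $r$ singular Siegel values always suffice, and for almost all extensions fewer never do.
\end{abstract}

\section{Introduction}

Let $K\subset\mathbb{C}$ be an imaginary quadratic field, and let $\ff$ be a nonzero proper ideal of its ring of integers $\OK$. We write $\mathrm{Cl}(\ff)$ and $K_\ff$ for the ray class group and the ray class field modulo $\ff$. To each $C\in\mathrm{Cl}(\ff)$ one attaches a singular value $g_\ff(C)$ of a Siegel function, called the \textit{Siegel-Ramachandra invariant} (Definition \ref{coset}).

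\begin{theorem}
The invariant $g_\ff(C)$ lies in $K_\ff$, and the Artin symbol of $C'\in\mathrm{Cl}(\ff)$ sends it to $g_\ff(CC')$.
\end{theorem}
\begin{proof}
See \cite{Ramachandra} or \cite[Theorem 1.1 in Chapter 11]{K-L}.
\end{proof}

Ramachandra \cite{Ramachandra} generated the abelian extensions of $K$ by norms of a long product, which involves such invariants of many moduli together with values of the discriminant function. Schertz proposed that one factor is enough (\cite{Schertz97}, \cite[Conjecture 6.8.3]{Schertz10}).

\begin{conjecture}\label{conj}
Let $L$ be a finite abelian extension of $K$ of conductor $\ff\neq\OK$. Then
\begin{equation}\label{S}
L=K\left(\Nm_{K_\ff/L}(g_\ff(C))^n\right)\quad\textrm{for all}~C\in\mathrm{Cl}(\ff)~\textrm{and all integers}~n\neq0.
\end{equation}
\end{conjecture}

The conjecture is also stated for every field $L$ between $K$ and $K_\ff$, and we shall treat that form too. Schertz proved cases of it by combining Kronecker's limit formula with a suitable choice of characters. Jung, Koo and Shin \cite{J-K-S} obtained generators of ray class fields by estimating absolute values, and Koo and Yoon \cite{K-Y} established (\ref{S}) for intermediate fields under additional hypotheses on $\ff$ and $L$. The parallel problem for the Weber function, which concerns the full ray class field, is the subject of \cite{Morton} and \cite{J-K-S26}.

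In this paper we settle Conjecture \ref{conj}. We first determine the field generated by the norm of a singular Siegel value of arbitrary level, attached to a lattice of an arbitrary order in $K$ (Theorem \ref{field}). It follows that (\ref{S}) holds if the conductor $\ff$ has $t$ prime factors and the Sylow $\ell$-subgroups of $\Gal(L/K)$ are cyclic for all $\ell\leq t$ (Theorem \ref{true}). For every $K$, every prime $\ell$ and every $t\geq\ell$ there are infinitely many counterexamples with group $(\mathbb{Z}/\ell\mathbb{Z})^2$ and exactly $t$ ramified primes (Theorem \ref{false}).

One may still hope to save the conjecture by choosing another modulus, or a singular value belonging to a nonmaximal order. Our main result rules this out. Fix a finite abelian group $G$, and order the extensions of $K$ with group $G$ by conductor. For all $L$ outside a set of density zero, we show that the norm to $L$ of \textit{any} singular Siegel value generates a cyclic extension of $K$. For these $L$, the least number of such norms which generate $L$ over $K$ is exactly the least number of generators of $G$ (Theorem \ref{main}).

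\section{Singular Siegel values as functions of lattice cosets}

Throughout, $\widehat{K}^*$ denotes the group of finite ideles of $K$, and $K_p=K\otimes\mathbb{Q}_p$. The Artin map $s\mapsto(s,\,K)$ identifies the compact group $\widehat{K}^*/K^*$ with $\Gal(\Kab/K)$. Let $\mathcal{F}_N$ be the field of modular functions of level $N$ over $\mathbb{Q}(e^{2\pi\mathrm{i}/N})$, and put $\mathcal{F}=\bigcup_N\mathcal{F}_N$.

For a row vector $\rr=(r_1,\,r_2)\in\mathbb{Q}^2\setminus\mathbb{Z}^2$, the \textit{Siegel function} on the upper half-plane $\mathbb{H}$ is
\begin{equation*}
g_\rr(\tau)=-q^{(r_1^2-r_1+1/6)/2}e^{\pi\mathrm{i}r_2(r_1-1)}(1-y)\prod_{m=1}^\infty(1-q^my)(1-q^my^{-1}),
\end{equation*}
where $q=e^{2\pi\mathrm{i}\tau}$ and $y=e^{2\pi\mathrm{i}(r_1\tau+r_2)}$. It has neither zeros nor poles on $\mathbb{H}$. If $\Lambda=[\omega_1,\,\omega_2]$ is a lattice with $\omega_1/\omega_2\in\mathbb{H}$ and $z=r_1\omega_1+r_2\omega_2$, then we set $\varphi(z,\,\Lambda)=g_\rr(\omega_1/\omega_2)$. Up to a root of unity, this depends only on the coset $z+\Lambda$.

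\begin{proposition}\label{Siegel}
Let $N$ be the order of $\rr$ in $\mathbb{Q}^2/\mathbb{Z}^2$.
\begin{enumerate}
\item[\textup{(i)}] We have $g_\rr\in\mathcal{F}$. The function $g_\rr^{12N}$ lies in $\mathcal{F}_N$, depends only on $\pm\rr$ modulo $\mathbb{Z}^2$, and is sent to $g_{\rr\alpha}^{12N}$ by $\alpha\in\mathrm{GL}_2(\mathbb{Z}/N\mathbb{Z})$.
\item[\textup{(ii)}] If $N$ is not a prime power, then $g_\rr$ and $g_\rr^{-1}$ are integral over $\mathbb{Z}[j]$.
\item[\textup{(iii)}] If $\Lambda\subseteq\Lambda'$ are lattices and $z\in\mathbb{Q}\Lambda\setminus\Lambda'$, then up to a root of unity
\begin{equation*}
\varphi(z,\,\Lambda')=\prod_{w\in\Lambda'/\Lambda}\varphi(z+w,\,\Lambda).
\end{equation*}
\end{enumerate}
\end{proposition}
\begin{proof}
See \cite[\S\S1, 2 and 4 in Chapter 2]{K-L}.
\end{proof}

\begin{definition}\label{coset}
A \textit{lattice coset} is a set $X=z+\Lambda$, where $\Lambda$ is a lattice contained in $K$ and $z\in K\setminus\Lambda$. Its \textit{level} is the order $N$ of $z$ in $K/\Lambda$. We call
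\begin{equation*}
g(X)=\varphi(z,\,\Lambda)^{12N}
\end{equation*}
a \textit{singular Siegel value}. The Siegel-Ramachandra invariant is $g_\ff(C)=g(1+\ff\mathfrak{c}^{-1})$, where $\mathfrak{c}$ is an integral ideal in $C$.
\end{definition}

By Proposition \ref{Siegel} (i), $g(X)$ is well defined and $g(\lambda X)=g(X)$ for $\lambda\in K^*$. Note that $\Lambda$ need not be an $\OK$-module. The closure of $X$ in $\widehat{K}$ is
\begin{equation*}
\widehat{X}=\prod_pX_p,\quad\textrm{where}~X_p=z+\Lambda_p~\textrm{and}~\Lambda_p=\Lambda\otimes\mathbb{Z}_p.
\end{equation*}
For $s\in\widehat{K}^*$, the set $sX=K\cap s\widehat{X}$ is again a lattice coset of level $N$.

\begin{lemma}\label{reciprocity}
The value $g(X)$ is a twelfth power in $\Kab$, and
\begin{equation*}
g(X)^{(s^{-1},\,K)}=g(sX)\quad(s\in\widehat{K}^*).
\end{equation*}
\end{lemma}
\begin{proof}
We follow the usual computation for Fricke families, which is carried out for fractional ideals in \cite[\S3]{E-K-S}. We may assume that $\Lambda=[\omega,\,1]$ with $\omega\in\mathbb{H}$, and $z=r_1\omega+r_2$. Write
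\begin{equation*}
s\begin{bmatrix}\omega\\1\end{bmatrix}=u\beta\begin{bmatrix}\omega\\1\end{bmatrix}
\quad\textrm{with}~u\in\mathrm{GL}_2(\widehat{\mathbb{Z}})~\textrm{and}~\beta\in\mathrm{GL}_2^+(\mathbb{Q}).
\end{equation*}
Shimura's reciprocity law (\cite[Theorem 6.31]{Shimura}) says that if $h\in\mathcal{F}$ is finite at $\omega$, then $h(\omega)\in\Kab$ and $h(\omega)^{(s^{-1},\,K)}=h^u(\beta(\omega))$. Taking $h=g_\rr$ gives the first assertion. Taking $h=g_\rr^{12N}$ gives $g(X)^{(s^{-1},\,K)}=g_{\rr u}(\beta(\omega))^{12N}$, with $\rr u$ computed in $\mathbb{Q}^2/\mathbb{Z}^2$. This equals $g(sX)$, because
\begin{equation*}
s\widehat{X}=(\rr u+\widehat{\mathbb{Z}}^2)\,\beta\begin{bmatrix}\omega\\1\end{bmatrix}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{unit}
If the level $N$ of $X$ is not a prime power, then $g(X)$ is a unit. In every case $g(X)^\sigma/g(X)$ is a unit for all $\sigma\in\Gal(\Kab/K)$.
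\end{lemma}
\begin{proof}
The first assertion follows from Proposition \ref{Siegel} (ii) and the integrality of singular moduli. So let $N$ be a power of a prime $p$. By Lemma \ref{reciprocity} we have to compare $g(sX)$ with $g(X)$. Since $K^*$ is dense in $K_p^*$ and the stabilizer of $X$ is open, we may assume $s_p=1$.

Write $sX=z'+\Lambda'$. Then $(sX)_p=X_p$, while $X_l=\Lambda_l$ and $(sX)_l=\Lambda'_l$ for all primes $l\neq p$. Hence $\Lambda''=\Lambda+\Lambda'$ contains both $\Lambda$ and $\Lambda'$ with index prime to $p$, and
\begin{equation*}
X''=X+\Lambda''=sX+\Lambda''
\end{equation*}
is a lattice coset of level $N$. For nonzero $w\in\Lambda''/\Lambda$, the level of $z+w+\Lambda$ is not a prime power. By Proposition \ref{Siegel} (iii) and the first assertion, $g(X'')/g(X)$ is therefore a unit. The same argument applies to $g(X'')/g(sX)$.
\end{proof}

\begin{proposition}[Kronecker's second limit formula]\label{Kronecker}
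Let $X$ be a lattice coset of level $N$. The series $Z(X,\,\xi)=\sum_{x\in X}|x|^{-2\xi}$, which converges for $\mathrm{Re}(\xi)>1$, extends meromorphically to $\mathbb{C}$ and satisfies
\begin{equation*}
Z(X,\,0)=0\quad\textrm{and}\quad Z'(X,\,0)=-\frac{1}{6N}\log|g(X)|.
\end{equation*}
\end{proposition}
\begin{proof}
See \cite[Chapter I]{Siegel}, and \cite{Stark} for the formulation at $\xi=0$.
\end{proof}

\section{Fields generated by norms of singular Siegel values}

Let $L$ be a finite abelian extension of $K$ with group $G$. We denote by $D_\pp$ and $I_\pp$ the decomposition group and the inertia group of a prime $\pp$ of $K$. A character $\chi$ of $G$ will be viewed as a character of $\widehat{K}^*$, with component $\chi_\pp$ on $K_\pp^*$. By local class field theory, $\chi_\pp$ is trivial if and only if $\chi(D_\pp)=1$, and it is unramified if and only if $\chi(I_\pp)=1$.

For a lattice coset $X$, set
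\begin{equation*}
\nu_L(X)=\Nm_{L(g(X))/L}(g(X)).
\end{equation*}
The norm of $g(X)$ to $L$ from any larger number field is a positive power of $\nu_L(X)$. We also set
\begin{equation*}
\Sigma_L(X)=\left\{\chi\neq1~\bigg|~\sum_{\sigma\in G}\chi(\sigma)\log|\nu_L(X)^\sigma|\neq0\right\}.
\end{equation*}
In this section we describe $\Sigma_L(X)$ by means of the local zeta integrals of Tate \cite{Tate67}, and then recover from it the field generated by $\nu_L(X)$.

Give $K_\pp^*$ the Haar measure for which the units have volume $1$. Let $\varpi$ be a uniformizer and $\|\cdot\|$ the normalized absolute value. For a character $\psi$ of $K_\pp^*$ of finite order, put $P(\psi,\,\xi)=1-\psi(\varpi)\|\varpi\|^\xi$ if $\psi$ is unramified, and $P(\psi,\,\xi)=1$ otherwise. For a compact open subset $B$ of $K_\pp$, define
\begin{equation*}
e(B,\,\psi,\,\xi)=P(\psi,\,\xi)\int_{B\cap K_\pp^*}\psi(x)\|x\|^\xi\,d^*x\quad(\mathrm{Re}(\xi)>0).
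\end{equation*}
This is additive in $B$. By a \textit{ball} we mean a coset of a nonzero fractional ideal of $K_\pp$. A ball not containing $0$ has the form $a(1+\pp^k)$ with $k\geq1$.

\begin{lemma}\label{local}
Let $B$ be a ball. Then $e(B,\,\psi,\,\xi)$ extends to an entire function of $\xi$, and its value $e(B,\,\psi)$ at $\xi=0$ has the following properties.
\begin{enumerate}
\item[\textup{(i)}] If $0\in B$, then $e(B,\,\psi)\neq0$ if and only if $\psi$ is unramified.
\item[\textup{(ii)}] If $B=a(1+\pp^k)$ with $k\geq1$, then $e(B,\,\psi)\neq0$ if and only if $\psi\neq1$ and $\psi(1+\pp^k)=1$.
\item[\textup{(iii)}] We have $e(B,\,1)=1$ if $0\in B$, and $e(B,\,1)=0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B=\pp^m$. If $\psi$ is ramified, the integral vanishes on each coset of the unit group. If $\psi$ is unramified, summing a geometric series gives $e(B,\,\psi,\,\xi)=(\psi(\varpi)\|\varpi\|^\xi)^m$.

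Let $B=a(1+\pp^k)$. The integral vanishes unless $\psi(1+\pp^k)=1$, in which case
\begin{equation*}
e(B,\,\psi,\,\xi)=P(\psi,\,\xi)\,\psi(a)\|a\|^\xi\,\mathrm{vol}(1+\pp^k).
\end{equation*}
Finally, $P(\psi,\,0)=0$ precisely when $\psi=1$.
\end{proof}

Let $p$ be a rational prime. If there is only one prime $\pp$ above $p$, we put $e_p(X,\,\chi,\,\xi)=e(X_p,\,\chi_\pp,\,\xi)$. If $p\OK=\pp\pb$ splits, we write $X_p\subset K_\pp\times K_{\pb}$ as a finite disjoint union of products of balls $B_i\times B_i'$, and put
\begin{equation}\label{boxes}
e_p(X,\,\chi,\,\xi)=\sum_ie(B_i,\,\chi_\pp,\,\xi)\,e(B_i',\,\chi_{\pb},\,\xi).
\end{equation}
In both cases $e_p$ is the integral of $\chi(x)\|x\|^\xi$ over $X_p\cap K_p^*$, multiplied by $\prod_{\pp\,|\,p}P(\chi_\pp,\,\xi)$. It is entire by Lemma \ref{local}, and is identically $1$ for all but finitely many $p$.

\begin{proposition}\label{support}
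A nontrivial character $\chi$ of $G$ belongs to $\Sigma_L(X)$ if and only if $e_p(X,\,\chi,\,0)\neq0$ for every prime $p$.
\end{proposition}
\begin{proof}
Let $L(\xi,\,\chi)$ be the primitive Hecke $L$-function of $\chi$. For $\mathrm{Re}(\xi)>1$ we compute the integral of $\chi(x)\|x\|^\xi$ over $\widehat{X}\cap\widehat{K}^*$ in two ways, as an Euler product and by summing first over $K^*$. For $\lambda\in K^*$ we have $\|\lambda\|=|\lambda|^{-2}$, and $\lambda s\in\widehat{X}$ means $\lambda\in s^{-1}X$. Thus
\begin{equation}\label{unfold}
L(\xi,\,\chi)\prod_pe_p(X,\,\chi,\,\xi)=\int_{\widehat{K}^*/K^*}\chi(s)\|s\|^\xi Z(s^{-1}X,\,\xi)\,d^*s.
\end{equation}
The integrand is invariant under an open subgroup independent of $\xi$. So the right side is a finite sum, and (\ref{unfold}) remains valid near $\xi=0$. By Proposition \ref{Kronecker} and Lemma \ref{reciprocity}, its derivative at $\xi=0$ is
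\begin{equation*}
-\frac{1}{6N}\int_{\widehat{K}^*/K^*}\chi(s)\log|g(X)^{(s,\,K)}|\,d^*s,
\end{equation*}
which is a nonzero constant times $\sum_{\sigma\in G}\chi(\sigma)\log|\nu_L(X)^\sigma|$.

On the other hand, $L(\xi,\,\chi)$ has a simple zero at $\xi=0$, by the functional equation and the fact that $L(1,\,\overline{\chi})\neq0$. The derivative of the left side of (\ref{unfold}) at $\xi=0$ is therefore a nonzero constant times $\prod_pe_p(X,\,\chi,\,0)$.
\end{proof}

Let $w_L$ be the number of roots of unity in $L$, and let $\mu_\infty$ be the group of all roots of unity.

\begin{theorem}\label{field}
Let $H$ be the common kernel of the characters in $\Sigma_L(X)$, with $H=G$ if there are none, and let $F_L(X)$ be the fixed field of $H$. For every integer $n\neq0$ we have
\begin{equation*}
F_L(X)\subseteq K(\nu_L(X)^n).
\end{equation*}
Equality holds if $w_L$ divides $n$. It holds for all $n\neq0$ if $L\cap K(\mu_\infty)=K$.
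\end{theorem}
\begin{proof}
Write $\nu=\nu_L(X)$ and $F=F_L(X)$. By Fourier inversion on $G$, an element $\rho\in G$ lies in $H$ if and only if
\begin{equation}\label{absolute}
|\nu^{\rho\sigma}|=|\nu^\sigma|\quad\textrm{for all}~\sigma\in G.
\end{equation}
Every $\rho$ fixing $\nu^n$ satisfies (\ref{absolute}), which gives the inclusion.

Conversely, let $\rho\in H$. Then $\nu^\rho/\nu$ is a unit by Lemma \ref{unit}, and it has absolute value $1$ at every infinite place of $L$ by (\ref{absolute}). It is thus a root of unity in $L$, and so $\nu^{w_L}\in F$.

Now suppose that $L\cap K(\mu_\infty)=K$. By Lemma \ref{reciprocity} we can write $\nu=\eta^{12}$ with $\eta\in\Kab$. For each $\sigma\in\Gal(\Kab/F)$ the quotient $c(\sigma)=\eta^\sigma/\eta$ is a root of unity, by what we have just proved. Since $\Gal(\Kab/F)$ is abelian,
\begin{equation}\label{commute}
\frac{c(\rho)^\sigma}{c(\rho)}=\frac{c(\sigma)^\rho}{c(\sigma)}\quad(\rho,\,\sigma\in\Gal(\Kab/F)).
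\end{equation}
Our assumption allows us to extend any element of $H$ to an automorphism $\rho$ of $\Kab$ which fixes $\mu_\infty$. For this $\rho$ the right side of (\ref{commute}) is $1$ for every $\sigma$. Hence $c(\rho)\in F\cap\mu_\infty\subset K$, and $\nu^\rho/\nu=c(\rho)^{12}=1$. Therefore $\nu\in F$.
\end{proof}

\section{The conjecture and the number of ramified primes}

We now specialize to Siegel-Ramachandra invariants.

\begin{lemma}\label{SR}
Let $\ff$ be a nonzero proper ideal of $\OK$, and $\mathfrak{c}$ an integral ideal prime to $\ff$. Then $\Sigma_L(1+\ff\mathfrak{c}^{-1})$ consists of the characters $\chi$ of $G$ whose conductor divides $\ff$ and which satisfy $\chi(D_\pp)\neq1$ for all $\pp\,|\,\ff$.
\end{lemma}
\begin{proof}
Since $\ff\mathfrak{c}^{-1}$ is an $\OK$-module, the closure of $1+\ff\mathfrak{c}^{-1}$ is a product of balls, one for each prime $\pp$ of $K$. The ball at $\pp$ contains $0$ if $\pp\nmid\ff$, and is $1+\pp^k$ if $\pp^k$ exactly divides $\ff$ with $k\geq1$. Apply Proposition \ref{support} and Lemma \ref{local} (i), (ii).
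\end{proof}

\begin{proposition}\label{criterion}
Let $K\subseteq L\subseteq K_\ff$. Then \textup{(\ref{S})} holds if and only if the character group of $G$ is generated by those $\chi$ for which $\chi(D_\pp)\neq1$ for all $\pp\,|\,\ff$.
\end{proposition}
\begin{proof}
The norm $\Nm_{K_\ff/L}(g_\ff(C))$ is a positive power of $\nu_L(1+\ff\mathfrak{c}^{-1})$. So the claim follows from Theorem \ref{field} and Lemma \ref{SR}.
\end{proof}

\begin{remark}
The sufficiency in Proposition \ref{criterion} is the character argument of Ramachandra and Schertz. The role of the groups $D_\pp$ is familiar from the order of vanishing of imprimitive $L$-functions in Stark's conjectures (\cite[Chapter I, \S3]{Tate84}). If $L\neq K$ and some prime factor of $\ff$ splits completely in $L$, then (\ref{S}) fails at once. This cannot happen when $\ff$ is the conductor of $L/K$.
\end{remark}

\begin{theorem}\label{true}
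Let $K\subseteq L\subseteq K_\ff$, where $\ff$ has $t\geq1$ distinct prime factors, none of which splits completely in $L$. If the Sylow $\ell$-subgroup of $G$ is cyclic for every prime $\ell\leq t$, then \textup{(\ref{S})} holds. In particular, Conjecture \ref{conj} is true for all cyclic extensions.
\end{theorem}
\begin{proof}
Let $\pp_1,\,\ldots,\,\pp_t$ be the prime factors of $\ff$, and let $\sigma\in G$ be different from $1$. Choose subgroups of prime order
\begin{equation*}
A_0\subseteq\langle\sigma\rangle\quad\textrm{and}\quad A_i\subseteq D_{\pp_i}\quad(1\leq i\leq t).
\end{equation*}
By Proposition \ref{criterion} it is enough to find a character of $G$ which is nontrivial on each of $A_0,\,\ldots,\,A_t$. We construct it separately on each Sylow subgroup $G_\ell$.

If $G_\ell$ is cyclic, we take a faithful character. Otherwise $\ell\geq t+1$, so at most $\ell$ of the groups $A_i$ lie in $G_\ell$. The characters of $G_\ell$ trivial on one such $A_i$ form a subgroup of index $\ell$. These subgroups all contain the trivial character, so their union has at most
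\begin{equation*}
\ell\left(\frac{|G_\ell|}{\ell}-1\right)+1<|G_\ell|
\end{equation*}
elements. Any character outside the union has the required property.
\end{proof}

To show that Theorem \ref{true} is sharp, we use ring class characters of inert prime conductor. The primes are selected as in Kolyvagin's method, by requiring Frobenius to be complex conjugation.

\begin{lemma}\label{inert}
Let $\ell$ be a prime. There are infinitely many primes $p$ inert in $K$ which admit a homomorphism $\theta_p:\mathrm{Cl}(p\OK)\rightarrow\mathbb{F}_\ell$ of conductor $p\OK$ such that $\theta_p(m\OK)=0$ for all integers $m$ prime to $p$.
\end{lemma}
\begin{proof}
Let $V$ be the group of $\alpha\in K^*$ for which $\alpha\OK$ is the $\ell$th power of a fractional ideal. The quotient $V/K^{*\ell}$ is finite and $V$ is stable under complex conjugation. So the field $M$ obtained from $K$ by adjoining all $\ell$th roots of all elements of $V$ is a finite Galois extension of $\mathbb{Q}$. By Chebotarev's theorem there are infinitely many primes $p\nmid2\ell$, unramified in $M$, whose Frobenius class contains complex conjugation. Such a prime is inert in $K$, satisfies $\ell\,|\,p+1$, and $p\OK$ splits completely in $M$.

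Choose a surjective homomorphism $\psi:(\OK/p\OK)^*\rightarrow\mathbb{F}_\ell$. It vanishes on $\mathbb{F}_p^*$, which consists of $(p+1)$st powers. It also vanishes on the elements of $V$ prime to $p$, since they are $\ell$th powers in $K_p$. Let $J$ be the group of fractional ideals prime to $p$. The rule $\alpha\OK\mapsto\psi(\alpha)$ then defines a linear form on the image of the principal ideals in the $\mathbb{F}_\ell$-vector space $J/J^\ell$. Extend it to a linear form $\theta_p$ on $J/J^\ell$. This form factors through $\mathrm{Cl}(p\OK)$ and kills $m\OK$ for all integers $m$ prime to $p$. As it is nonzero on some principal ideal, its conductor is $p\OK$.
\end{proof}

\begin{theorem}\label{false}
Let $\ell$ be a prime and $t\geq\ell$. There are infinitely many extensions $L/K$ with group $(\mathbb{Z}/\ell\mathbb{Z})^2$ and exactly $t$ ramified primes for which Conjecture \ref{conj} is false.
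\end{theorem}
\begin{proof}
Take distinct primes $p_1,\,\ldots,\,p_t$ as in Lemma \ref{inert}. Take nonzero vectors $v_1,\,\ldots,\,v_t\in\mathbb{F}_\ell^2$ which between them span at least $\ell$ of the $\ell+1$ lines of $\mathbb{F}_\ell^2$. Let $L$ be the field cut out by
\begin{equation*}
\theta_{p_1}v_1+\cdots+\theta_{p_t}v_t~:~\Gal(\Kab/K)\rightarrow\mathbb{F}_\ell^2.
\end{equation*}
For $j\neq i$, the homomorphism $\theta_{p_j}$ is unramified at $p_i\OK$ and kills its Frobenius element. Hence
\begin{equation*}
D_{p_i\OK}=I_{p_i\OK}=\mathbb{F}_\ell v_i.
\end{equation*}
It follows that $G=\mathbb{F}_\ell^2$ and that $L/K$ has conductor $p_1\cdots p_t\OK$.

The kernel of a nontrivial character of $G$ is a line, and at most one line differs from all the $\mathbb{F}_\ell v_i$. So the characters in Proposition \ref{criterion} generate a group of order at most $\ell$, and (\ref{S}) fails.
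\end{proof}

\begin{example}
Let $K=\mathbb{Q}(\sqrt{-1})$ and $L=K(\sqrt{21},\,\sqrt{33})$, which has conductor $\ff=231\OK$. The primes $3$, $7$ and $11$ are inert in $K$, and every element of $\mathbb{F}_p$ is a square in $\mathbb{F}_{p^2}$. Their decomposition fields in $L/K$ are therefore
\begin{equation*}
K(\sqrt{77}),\quad K(\sqrt{33})\quad\textrm{and}\quad K(\sqrt{21}),
\end{equation*}
respectively. Every character of $G$ is trivial on one of the three decomposition groups. By Lemmas \ref{unit} and \ref{SR} and Theorem \ref{field}, a power of $\Nm_{K_\ff/L}(g_\ff(C))$ is a unit of $K$. Since $w_L=4$, we obtain
\begin{equation*}
\Nm_{K_\ff/L}(g_\ff(C))\in\{\pm1,\,\pm\sqrt{-1}\}\quad\textrm{for all}~C\in\mathrm{Cl}(\ff).
\end{equation*}
\end{example}

\section{The number of singular Siegel values needed}

In this section the lattice coset is allowed to vary freely. We single out a local condition on $L$ which restricts $\Sigma_L(X)$ for all $X$ at once, and then show that almost every $L$ satisfies it.

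\begin{lemma}\label{slice}
Suppose that $p\OK=\pp\pb$ splits in $K$, and that $D_\pp=I_\pp$ and $D_{\pb}=1$. For every lattice coset $X$, either all characters in $\Sigma_L(X)$ are trivial on $D_\pp$, or none of them is.
\end{lemma}
\begin{proof}
Put
\begin{equation*}
Y=\{x\in K_\pp~|~(x,\,0)\in X_p\}.
\end{equation*}
If $Y$ is not empty, it is a coset of $\{x~|~(x,\,0)\in\Lambda_p\}$. The latter is a compact open subgroup of $K_\pp=\mathbb{Q}_p$, and so $Y$ is a ball.

Every character $\chi$ of $G$ has $\chi_{\pb}=1$. Thus (\ref{boxes}) and Lemma \ref{local} (iii) give
\begin{equation*}
e_p(X,\,\chi,\,0)=\sum_{i\,:\,0\in B_i'}e(B_i,\,\chi_\pp)=e(Y,\,\chi_\pp).
\end{equation*}
We now apply Proposition \ref{support}. If $Y$ is empty, then so is $\Sigma_L(X)$. If $0\in Y$, then every $\chi\in\Sigma_L(X)$ is unramified at $\pp$ by Lemma \ref{local} (i), hence trivial on $I_\pp=D_\pp$. If $Y$ is a ball not containing $0$, then every $\chi\in\Sigma_L(X)$ has $\chi_\pp\neq1$ by Lemma \ref{local} (ii), hence is nontrivial on $D_\pp$.
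\end{proof}

\begin{definition}
We say that $L/K$ is \textit{saturated} if, for every nontrivial cyclic subgroup $A$ of $G$, there is a split prime $p\OK=\pp\pb$ such that $D_\pp=I_\pp=A$ and $D_{\pb}=1$.
\end{definition}

\begin{proposition}\label{saturated}
Let $L/K$ be saturated.
\begin{enumerate}
\item[\textup{(i)}] For every lattice coset $X$, the extension $K(\nu_L(X))/K$ is cyclic.
\item[\textup{(ii)}] If $G$ is not cyclic and $L\subseteq K_\ff$, then $\Nm_{K_\ff/L}(g_\ff(C))$ is a root of unity in $K$ for every $C\in\mathrm{Cl}(\ff)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The field $E=L\cap K(\mu_\infty)$ is Galois over $\mathbb{Q}$. Let $A$ and $\pp$ be as in the definition. Since $E/K$ is unramified at $\pb$, it is unramified at $\pp$, and so $A$ fixes $E$. This holds for all $A$, whence $E=K$. By Theorem \ref{field} we have $K(\nu_L(X))=F_L(X)$ for every $X$.
\begin{enumerate}
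\item[(i)] By Lemma \ref{slice}, the kernels of any two characters in $\Sigma_L(X)$ contain the same cyclic subgroups of $G$. These kernels are therefore equal. Hence $F_L(X)$ is either $K$ or the field cut out by a single character.
\item[(ii)] As $G$ has no faithful character, each character is trivial on some $A=D_\pp\neq1$ as in the definition. This $\pp$ is ramified, and so it divides $\ff$. By Lemma \ref{SR} the set $\Sigma_L(1+\ff\mathfrak{c}^{-1})$ is empty, which shows that the norm lies in $K$. Different subgroups $A$ require different rational primes $p$, so the level of $1+\ff\mathfrak{c}^{-1}$ is not a prime power. By Lemma \ref{unit} the norm is a unit of $K$, that is, a root of unity.\qedhere
\end{enumerate}
\end{proof}

From now on fix a nontrivial finite abelian group $G$. We order the continuous surjections $\theta:\widehat{K}^*/K^*\rightarrow G$ by the norm of the conductor, and take all densities with respect to this ordering. Each extension of $K$ with group isomorphic to $G$ arises from exactly $|\mathrm{Aut}(G)|$ surjections. For a continuous homomorphism $\psi:K_\pp^*\rightarrow G$, let $f(\psi)$ be the norm of its conductor.

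\begin{proposition}[Wood]\label{Wood}
Let $S$ be a finite set of primes of $K$ not dividing $2|G|$, and let $\psi_\pp:K_\pp^*\rightarrow G$ be a continuous homomorphism for each $\pp\in S$. The surjections $\theta$ with $\theta_\pp=\psi_\pp$ for all $\pp\in S$ have density
\begin{equation*}
\prod_{\pp\in S}\frac{f(\psi_\pp)^{-1}}{\sum_\psi f(\psi)^{-1}},
\end{equation*}
where $\psi$ runs over all continuous homomorphisms $K_\pp^*\rightarrow G$.
\end{proposition}
\begin{proof}
See \cite[\S2]{Wood}, with the conductor as the counting function.
\end{proof}

\begin{lemma}\label{density}
The saturated extensions have density $1$ among the extensions of $K$ with group $G$.
\end{lemma}
\begin{proof}
Fix a nontrivial cyclic subgroup $A$ of $G$, and let $d_K$ be the discriminant of $K$. Every prime $p\equiv1\pmod{2|G||d_K|}$ splits as $\pp\pb$ in $K$. For each of $\pp$ and $\pb$ there are exactly $|G|^2$ local homomorphisms to $G$, all at most tamely ramified. Choose $\psi:K_\pp^*\rightarrow G$ which kills $p$ and maps the units onto $A$, so that $f(\psi)=p$.

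By Proposition \ref{Wood}, the condition
\begin{equation}\label{event}
\theta_\pp=\psi\quad\textrm{and}\quad\theta_{\pb}=1
\end{equation}
has density at least $1/(p|G|^4)$, and the conditions belonging to finitely many distinct primes $p$ are independent. Hence, for every bound $T$, the surjections which satisfy (\ref{event}) for no $p$ have upper density at most
\begin{equation*}
\prod_{\substack{p\leq T\\p\equiv1~(\mathrm{mod}~2|G||d_K|)}}\left(1-\frac{1}{p|G|^4}\right).
\end{equation*}
By Dirichlet's theorem this tends to $0$ as $T\rightarrow\infty$. Condition (\ref{event}) implies $D_\pp=I_\pp=A$ and $D_{\pb}=1$. Since there are only finitely many $A$, the lemma follows.
\end{proof}

Let $m(L)$ be the least integer $m$ for which there are lattice cosets $X_1,\,\ldots,\,X_m$ with
\begin{equation*}
L=K(\nu_L(X_1),\,\ldots,\,\nu_L(X_m)).
\end{equation*}
Conjecture \ref{conj} would give $m(L)=1$ for every ramified abelian extension $L/K$.

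\begin{theorem}\label{main}
Let $K$ be an imaginary quadratic field, let $G$ be a nontrivial finite abelian group, and let $r$ be the least number of generators of $G$.
\begin{enumerate}
\item[\textup{(i)}] Every extension $L/K$ with group $G$ satisfies $m(L)\leq r$, and Siegel-Ramachandra invariants suffice for this.
\item[\textup{(ii)}] We have $m(L)=r$ for a set of such extensions of density $1$.
\item[\textup{(iii)}] If $r=1$, then Conjecture \ref{conj} holds for every ramified extension with group $G$. If $r\geq2$, then it fails for a set of density $1$. For $L$ in that set, $\Nm_{K_\ff/L}(g_\ff(C))$ is a root of unity in $K$ for every $\ff$ with $L\subseteq K_\ff$ and every $C\in\mathrm{Cl}(\ff)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
\item[(i)] Let $\chi_1,\,\ldots,\,\chi_r$ generate the character group of $G$. If $\chi_i$ is ramified, let $\ff_i$ be its conductor. Otherwise let $\ff_i$ be any prime $\pp$ with $\chi_i(D_\pp)\neq1$, which exists by Chebotarev's theorem. In both cases $\chi_i\in\Sigma_L(1+\ff_i)$ by Lemma \ref{SR}. By Theorem \ref{field}, $K(\nu_L(1+\ff_i))$ contains the field cut out by $\chi_i$. The compositum of these $r$ fields is $L$.
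\item[(ii)] Let $L/K$ be saturated and generated by $\nu_L(X_1),\,\ldots,\,\nu_L(X_m)$. By Proposition \ref{saturated} (i), $G$ embeds in a product of $m$ cyclic groups, and so $m\geq r$. Now apply (i) and Lemma \ref{density}.
\item[(iii)] The case $r=1$ is contained in Theorem \ref{true}. The case $r\geq2$ follows from Proposition \ref{saturated} (ii) and Lemma \ref{density}.\qedhere
\end{enumerate}
\end{proof}

\begin{thebibliography}{99}

\bibitem{E-K-S} I. S. Eum, J. K. Koo and D. H. Shin, \textit{Binary quadratic forms and ray class groups}, arXiv preprint, 2017.

\bibitem{J-K-S} H. Y. Jung, J. K. Koo and D. H. Shin, \textit{Ray class invariants over imaginary quadratic fields}, Tohoku Math. J. 63 (2011).

\bibitem{J-K-S26} H. Y. Jung, J. K. Koo and D. H. Shin, \textit{On the Hasse-Sugawara problem and its application to Hilbert's twelfth problem}, arXiv:2611.02495.

\bibitem{K-Y} J. K. Koo and D. S. Yoon, \textit{On the Schertz conjecture}, Proc. Edinb. Math. Soc. 62 (2019).

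\bibitem{K-L} D. Kubert and S. Lang, \textit{Modular Units}, Grundlehren Math. Wiss. 244, Springer, 1981.

\bibitem{Morton} P. Morton, \textit{A proof of Sugawara's conjecture on Hasse-Weber ray class invariants}, arXiv:2406.11479.

\bibitem{Ramachandra} K. Ramachandra, \textit{Some applications of Kronecker's limit formulas}, Ann. of Math. 80 (1964), 104--148.

\bibitem{Schertz97} R. Schertz, \textit{Construction of ray class fields by elliptic units}, J. Th\'eor. Nombres Bordeaux 9 (1997), 383--394.

\bibitem{Schertz10} R. Schertz, \textit{Complex Multiplication}, New Math. Monogr. 15, Cambridge Univ. Press, 2010.

\bibitem{Shimura} G. Shimura, \textit{Introduction to the Arithmetic Theory of Automorphic Functions}, Iwanami Shoten and Princeton Univ. Press, 1971.

\bibitem{Siegel} C. L. Siegel, \textit{Lectures on Advanced Analytic Number Theory}, Tata Institute of Fundamental Research, 1961.

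\bibitem{Stark} H. M. Stark, \textit{$L$-functions at $s=1$. IV. First derivatives at $s=0$}, Adv. Math. 35 (1980), 197--235.

\bibitem{Tate67} J. Tate, \textit{Fourier analysis in number fields and Hecke's zeta-functions}, in: Algebraic Number Theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), 1967, 305--347.

\bibitem{Tate84} J. Tate, \textit{Les Conjectures de Stark sur les Fonctions $L$ d'Artin en $s=0$}, Progr. Math. 47, Birkh\"auser, 1984.

\bibitem{Wood} M. M. Wood, \textit{On the probabilities of local behaviors in abelian field extensions}, Compos. Math. 146 (2010), 102--128.

\end{thebibliography}

\end{document}
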